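\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\ovQ{\overline{\Q}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Multiplicative dependence between several orbits]{On multiplicative dependence between elements of several orbits}
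\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37P15, 37F10, 11J97, 11G50}

\begin{abstract}
We classify the families $f_1,\ldots,f_n\in\C(X)$ whose orbits can satisfy infinitely many minimal multiplicative relations, and we describe all relations modulo a group of finite rank. This extends a theorem of Young on two polynomials and answers Young's question about $n$ polynomials. In general we assume Vojta's conjecture for rational surfaces, of which proofs were recently announced. No assumption is needed for transcendental orbits of maps defined over $\ovQ$, or for the classification of pairs containing a polynomial. We also show unconditionally, for arbitrary maps and infinite orbits, that the $m$ for which $f_1^m(x_1),\ldots,f_n^m(x_n)$ are multiplicatively dependent form finitely many arithmetic progressions together with a set of Banach density zero.
\end{abstract}

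\maketitle

\section{Introduction}

Let $f\in\C(X)$ be a rational function, let $f^m$ be its $m$-th iterate, and let $\cO_f(x)=\{f^m(x):m\in\N\}$ be the \emph{orbit} of a point $x\in\P^1(\C)$, where $\N=\{0,1,2,\ldots\}$. One expects the orbits of two maps of degree at least two to be arithmetically unrelated unless the maps satisfy a functional equation. For instance, two such maps with orbits that meet infinitely often have a common iterate. This is due to Ghioca, Tucker and Zieve \cite{GTZ} for polynomials, and to Pakovich \cite{Pak26} for rational functions.

Young replaced equality by multiplicative dependence. Given a subgroup $\Gamma$ of $\C^\times$, a vector $\bm u\in(\C^\times)^n$ is \emph{multiplicatively dependent modulo $\Gamma$} if
$$
\bm u^{\bm k}=u_1^{k_1}\cdots u_n^{k_n}\in\Gamma
$$
for some non-zero $\bm k\in\Z^n$. We do not mention $\Gamma$ when it is trivial.

\begin{theorem}[{\cite[Theorem~1.3]{Young}}]\label{thm:Young}
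Let $f,g\in\C[X]$ have degree at least two and not be monomials. The following are equivalent.
\begin{enumerate}
\item[(i)] Some product $\cO_f(x)\times\cO_g(y)$ contains infinitely many multiplicatively dependent pairs in which neither entry is a root of unity.
\item[(ii)] There are coprime $k,\ell\geq1$, indices $i,j\in\{1,2\}$, polynomials $\hat f,\hat g$ and a root of unity $\xi$ such that $f^i(X^\ell)=\hat f(X)^\ell$ and $g^j(X^k)=\hat g(X)^k$, and $\hat f(X)$ and $\xi\hat g(\xi^{-1}X)$ have a common iterate.
\end{enumerate}
\end{theorem}

Young then asked whether infinitely many dependent tuples in the orbits of $n$ polynomials force a multiplicative relation between semiconjugates of their iterates \cite[Question~1.5]{Young}. The proof of Theorem~\ref{thm:Young} bounds the exponents $k_i$ by means of superelliptic equations, and this method is available neither for three polynomials nor for two rational functions. Related finiteness results for a single map are proved in \cite{BOSS}, and Mello and Yasufuku \cite{MY} use Vojta's conjecture to study dependence in semigroup orbits. We know of no earlier classification for $n\geq3$.

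We treat any number of rational functions. Throughout, $f_1,\ldots,f_n\in\C(X)$ have degrees $d_i\geq2$, the $x_i$ are points of $\P^1(\C)$, and $\Gamma\subset\C^\times$ has finite rank. Monomials are allowed.

When $n\geq3$, a single dependent pair extends to infinitely many dependent $n$-tuples, so we must count minimal relations. A \emph{circuit} is a tuple $(u_i)_{i\in I}$, with $I\subset\{1,\ldots,n\}$ and $u_i\in\cO_{f_i}(x_i)\cap\C^\times$, which is multiplicatively dependent while no proper subtuple is. The relevant functional equations are the following.

\begin{definition}\label{def:linked}
A \emph{common cover} of a non-empty family $(f_i)_{i\in I}$ consists of a smooth irreducible projective curve $C$, a map $\theta:C\to C$ and non-constant maps $\pi_i:C\to\P^1$ such that
$$
\pi_i\circ\theta=f_i^{a_i}\circ\pi_i\qquad(i\in I)
$$
for some integers $a_i\geq1$. A vector $\bm k\in\Z^I$ is a \emph{relation} of the cover if $\phi=\prod_{i\in I}\pi_i^{k_i}$ is constant, or if $C=\P^1$ and, in some coordinate $T$, we have $\theta=T^D$ with $D\geq2$ and $\phi=\gamma T^e$ with $\gamma\in\C^\times$ and $e\in\Z$. The family is \emph{linked} if some common cover has a non-zero relation, and \emph{strictly linked} if this can be achieved with $\phi=1$.
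\end{definition}

In the general case we use the following instance of Vojta's conjecture \cite[Conjecture~3.4.3]{Vojta}. It involves only rational points, and no boundary divisor.

\begin{conjecture}\label{conj:Vojta}
Let $V$ be obtained from $\P^1\times\P^1$ by successively blowing up rational points over a number field $K$, and let $K_V$ be its canonical divisor. For every ample divisor $A$ and every $\varepsilon>0$, we have
$$
h_{K_V}(P)\leq\varepsilon h_A(P)+O(1)
$$
for all $P\in V(K)$ outside a proper Zariski closed subset.
\end{conjecture}

Two proofs of Vojta's full conjecture were announced in December 2026; see \cite{OpenAI} and the account in \cite[\S1]{Levin}. We have not checked them, so we keep Conjecture~\ref{conj:Vojta} as an explicit hypothesis. If either is correct, the next two theorems hold without restriction. We prove them under any one of the following assumptions.
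\begin{enumerate}
\item[(A)] Conjecture~\ref{conj:Vojta} holds.
\item[(B)] Every $f_i$ is defined over $\ovQ$ and every $x_i$ is transcendental.
\item[(C)] $n=2$, the map $f_1$ is a polynomial, and $\Gamma$ is trivial.
\end{enumerate}

\begin{theorem}\label{thm:class}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. If the orbits $\cO_{f_i}(x_i)$ contain infinitely many circuits, then $(f_1,\ldots,f_n)$ is strictly linked, or a proper subfamily is linked.

Conversely, and with no assumption, every such family has orbits containing infinitely many circuits.
\end{theorem}

A single map is linked only if it has the form $aX^{\pm d}$, by \S\ref{sec:exc}. For a strictly linked pair $(f,g)$, the image of $C$ is the closure of a torsion coset in $\G_{\rm m}^2$. It is therefore birationally parametrised by $T\mapsto(T^\ell,\xi T^k)$, with $k,\ell$ coprime non-zero integers and $\xi$ a root of unity. So for two maps which are not monomials, the condition in Theorem~\ref{thm:class} says that
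$$
f^a(T^\ell)=\theta(T)^\ell\quad\text{and}\quad g^b(\xi T^k)=\xi\,\theta(T)^k
$$
for some $a,b\geq1$ and $\theta\in\C(T)$. The function $\theta$ plays the role of the common iterate in Theorem~\ref{thm:Young}. For a strictly linked triple, take $\theta=T^2+c$ and $(\pi_1,\pi_2,\pi_3)=(T-1,T+1,T^2-1)$. This gives
$$
f_1=(X+1)^2+c-1,\quad f_2=(X-1)^2+c+1,\quad f_3=(X+1+c)^2-1 .
$$

We can also determine the relations themselves. For $\bm m\in\N^n$ put
$$
\bm u(\bm m)=\bigl(f_1^{m_1}(x_1),\ldots,f_n^{m_n}(x_n)\bigr),
$$
and let $\cD$ be the set of $\bm m$ for which $\bm u(\bm m)$ lies in $(\C^\times)^n$ and is multiplicatively dependent modulo $\Gamma$. A \emph{linear set} is a set $\bm c+\N\bm b_1+\cdots+\N\bm b_q$, with $q\geq0$ and $\bm c,\bm b_j\in\N^n$. A subscript $I$ denotes the restriction of a vector to the coordinates in $I$.

\begin{theorem}\label{thm:structure}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Then $\cD$ is a finite union of linear sets.

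Moreover, there are a finite set $\cF\subset\C^\times$ and finitely many common covers of subfamilies, each with a marked point $y$, with the following property. Suppose that $\bm u=\bm u(\bm m)\in(\C^\times)^n$ and $\bm u^{\bm k}\in\Gamma$, where $\bm k\neq\bm0$. After some indices $i$ with $u_i\in\cF$ are removed, the remaining indices can be partitioned into sets $I$, each carrying one of these covers, such that $\bm k_I$ is a relation of the cover and
$$
\bm u_I=\bigl(\pi_i(\theta^r(y))\bigr)_{i\in I}\quad\text{for some }r\in\N .
$$
\end{theorem}

For $n\geq3$ the exponents of a circuit cannot be bounded, even if monomials are excluded. Indeed, for $f=X^2+2X$ we have $f^m(1)/f^m(-1/2)=-2^{2^m}$. Nor do products of rays suffice to describe $\cD$. The numbers $2\cdot3^{-2^{m_1}}$, $3\cdot5^{-2^{m_2}}$ and $2\cdot5^{-2^{m_3}}$ run through three orbits, and they are dependent exactly when $m_3=m_1+m_2$.

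If none of (A), (B), (C) is assumed, we do not prove that the remaining relations are finite in number. We can show that they are sparse along any ray in the interior of $\N^n$. After passing to iterates, the ray is the diagonal. Call $E\subset\N$ \emph{thin} if there is a constant $B$ such that, for every $R$, only finitely many intervals $[m,m+R]$ with $m\in\N$ contain more than $B$ elements of $E$. Thin sets have upper Banach density zero, and a finite union of thin sets is thin.

\begin{theorem}\label{thm:sparse}
Suppose that each orbit $\cO_{f_i}(x_i)$ is infinite. Then the set of $m\in\N$ for which $(f_1^m(x_1),\ldots,f_n^m(x_n))$ is multiplicatively dependent modulo $\Gamma$ is the union of a thin set and finitely many infinite arithmetic progressions. Progressions occur only if some subfamily of $(f_1,\ldots,f_n)$ is linked.
\end{theorem}

For one fixed equation $\bm u^{\bm k}=1$, a description of this kind is a case of the dynamical Mordell--Lang problem; see \cite{BGT,Zhang}. In Theorem~\ref{thm:sparse}, both $\bm k$ and the element of $\Gamma$ may vary freely with $m$.

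Our proofs do not in general bound the exponents. We show that a relation which is not explained by common covers forces two algebraically independent coordinates to have a large common divisor, once each is rescaled to have height one. The lower bound does not depend on $\bm k$. Conjecture~\ref{conj:Vojta} excludes such divisors, and an unconditional inequality limits how often they occur.

In \S\ref{sec:prelim} we collect the tools. In \S\ref{sec:curves} we sort the coordinates into algebraically dependent blocks, and in \S\ref{sec:gcd} we study common divisors between blocks. Theorems~\ref{thm:class} and~\ref{thm:structure} are proved in \S\ref{sec:main}, after a specialisation argument, and Theorem~\ref{thm:sparse} is proved in \S\ref{sec:sparse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Exceptional points and special maps}\label{sec:exc}

Let $\theta$ be a self-map of degree $D\geq2$ of a smooth projective curve $C$. A point is \emph{wandering} if its orbit is infinite, and \emph{exceptional} if its backward orbit is finite. Exceptional points exist only if $C=\P^1$. There are at most two of them, and they are the totally ramified fixed points of $\theta^2$. We write $e_\pi(Q)$ for the ramification index of a map $\pi$ at $Q$.

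If $\pi\circ\theta=f^a\circ\pi$ with $\pi$ non-constant, then $Q$ is exceptional for $\theta$ if and only if $\pi(Q)$ is exceptional for $f$. One direction follows by pulling back the exceptional set, and the other by comparing ramification indices.

Suppose that $\theta$ fixes its exceptional points, as $\theta^2$ always does. For a non-zero function $\phi$ on $C$, comparing divisors gives
\begin{equation}\label{eq:relation}
\text{all zeros and poles of $\phi$ are exceptional}\iff\phi\circ\theta=c\,\phi^D\text{ for some }c\in\C^\times.
\end{equation}
These conditions are equivalent to the condition on $\phi$ in Definition~\ref{def:linked}.

If $Q$ is not exceptional, its backward orbit is infinite and has finite intersection with each forward orbit. It therefore contains a point outside all critical orbits, and so
\begin{equation}\label{eq:preimages}
\#\theta^{-r}(Q)\gg D^r.
\end{equation}

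A rational function $f$ is \emph{special} if it is a Latt\`es map, or is conjugate to $X^{\pm d}$ or to plus or minus a Chebyshev polynomial. In that case $f\circ\rho=\rho\circ\omega$, where $\omega$ is an endomorphism of a group $G$, which is $\G_{\rm m}$ or an elliptic curve, and $\rho:G\to\P^1$ is a morphism onto the set of non-exceptional points. For maps which are not special we use two results.

\begin{theorem}[{\cite[Theorem~1.1]{GNY}}]\label{thm:GNY}
Let $f,g\in\C(X)$ have degree at least two and not both be special. Let $Y\subset\P^1\times\P^1$ be an irreducible curve dominating both factors. Suppose that $Y$ contains infinitely many preperiodic points of $(f,g)$, or that $f,g,Y$ are defined over $\ovQ$ and $Y(\ovQ)$ contains a sequence of distinct points whose coordinates have canonical heights tending to zero. Then $Y$ is preperiodic under $(f^a,g^b)$ for some $a,b\geq1$ with $\deg f^a=\deg g^b$.
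\end{theorem}

\begin{lemma}[{\cite[Theorem~3.4]{Pak20}, \cite[Corollary~1.1]{Pak26}}]\label{lem:Pak}
Let $f$ be of degree at least two and not special. There is a constant $B$ with the following property. If $Z\to\P^1$ is a cover whose fibre products with $f^r$, for $r\geq1$, are irreducible and of bounded genus, then the cover has degree at most $B$.
\end{lemma}

We shall also use the following consequence of the theorem on the dimension of fibres.

\begin{lemma}\label{lem:contract}
A morphism from an irreducible projective variety onto a surface maps only finitely many prime divisors to points.
\end{lemma}

\subsection{Heights}

Let $K$ be a number field. We normalise its absolute values so that the product formula holds and the Weil height is $h(z)=\sum_v\log^+|z|_v$. Put
$$
\lambda_v(z,\alpha)=\log^+|z-\alpha|_v^{-1}\quad(\alpha\in K),\qquad\lambda_v(z,\infty)=\log^+|z|_v .
$$
The letter $S$ denotes a finite set of places which contains the archimedean ones.

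On any curve $C$ over $K$, let $\lambda_v(P,Q)\geq0$ be a local height of $P$ relative to the point $Q\in C(K)$, given outside $S$ by intersection multiplicities on a smooth model. Let $\pi$ be a non-constant map of curves, and let $\alpha$ be a point whose preimages are all $K$-rational. For $S$ large enough,
\begin{equation}\label{eq:functorial}
\lambda_v(\pi(P),\alpha)=\sum_{\pi(Q)=\alpha}e_\pi(Q)\lambda_v(P,Q)\qquad(v\notin S),
\end{equation}
and the same holds up to $O(1)$ for $v\in S$. For $\pi:C\to\P^1$ we have $\sum_v\lambda_v(P,Q)\sim h(\pi(P))/\deg\pi$ as the height tends to infinity. See \cite{BG} for these facts.

\begin{theorem}[{Silverman \cite[Lemma~3.2 and Theorem~E]{Sil93}}]\label{thm:Sil}
Let $f\in K(X)$ have degree $d\geq2$, and let $\alpha\in\P^1(K)$ be non-exceptional. Then
$$
\varepsilon_l(f,\alpha):=d^{-l}\max_{f^l(\alpha')=\alpha}e_{f^l}(\alpha')\longrightarrow0\qquad(l\to\infty).
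$$
If $x\in\P^1(K)$ is wandering, then $\lambda_v(f^m(x),\alpha)=o(h(f^m(x)))$ for every place $v$.
\end{theorem}

We need Roth's lemma in two variables \cite[Lemma~6.3.7]{BG}.

\begin{lemma}\label{lem:Roth}
Let $0\neq A\in K[X,Y]$ have partial degrees at most $L$ and $L'$, let $s,t\in K$, and let $0<\eta\leq1/2$. Suppose that
$$
L\leq\eta L'\quad\text{and}\quad h(A)+8L'\leq\eta\min\{Lh(s),L'h(t)\}.
$$
Then $\partial_X^a\partial_Y^bA(s,t)\neq0$ for some $a,b$ with $a/L+b/L'\leq4\sqrt\eta$.
\end{lemma}

\subsection{Ultrafilters}

We use ultrafilters in place of repeated passage to subsequences. Given an ultrafilter $\cU$, a property holds \emph{almost always} if it holds on a member of $\cU$. Limits and asymptotic notation are taken along $\cU$. An object chosen from a fixed finite set is almost always the same.

By \emph{compactness} we mean the following fact. If a family of subsets of a set $\Omega$ contains a member of every ultrafilter on $\Omega$, then finitely many of these subsets cover $\Omega$. Otherwise their complements would all belong to one ultrafilter.

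\section{Curves in a product of orbits}\label{sec:curves}

\subsection{Two orbits}

The following is an auxiliary result. In the non-special case its proof is the argument which Pakovich \cite{Pak26} gives for the diagonal, followed by Theorem~\ref{thm:GNY}.

\begin{lemma}\label{lem:curve}
Let $f,g\in\C(X)$ have degree at least two. Let $Y\subset\P^1\times\P^1$ be an irreducible curve which dominates both factors and contains infinitely many points of $\cO_f(x)\times\cO_g(y)$. Then $Y$ is preperiodic under $(f^a,g^b)$ for some $a,b\geq1$.
\end{lemma}

\begin{proof}
Both $x$ and $y$ are wandering. Take a non-principal ultrafilter on the set of $(m,m')$ with $(f^m(x),g^{m'}(y))\in Y$, so that $m,m'\to\infty$. Let $K$ be a finitely generated field of definition for $f,g,x,y$.

Suppose first that one of the maps, say $f$, is not special. Let $Y_{ij}$ be the component of $(f^i,g^j)^{-1}(Y)$ which almost always contains $(f^{m-i}(x),g^{m'-j}(y))$. It has infinitely many $K$-points, so it is defined over $K$, and it has geometric genus at most one by Faltings' theorem \cite{Faltings}. Let $\delta_{ij}$ be the degree of its first projection.

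The curve $Y_{i+1,j}$ is a component of the pullback of $Y_{ij}$ by $(f,\mathrm{id})$. Hence $\delta_{i+1,j}\leq\delta_{ij}$, with equality only if that pullback is irreducible. For fixed $j$ these degrees stabilise, and Lemma~\ref{lem:Pak} gives $\delta_{ij}\leq B$ for all large $i$, with $B$ independent of $j$.

Let $\alpha$ be a periodic point of $f$. For each $j$, choose a large multiple $i$ of its period and a point $(\alpha,\beta_j)\in Y_{ij}$. Then $\beta_j$ has degree at most $B$ over $K(\alpha)$, and $(\alpha,g^j(\beta_j))\in Y$. So there is $(\alpha,\beta)\in Y$ with $g^j(\beta_j)=\beta$ for infinitely many $j$. These $\beta_j$ have bounded degree and bounded canonical height. By the Northcott property over finitely generated fields \cite{Moriwaki}, two of them coincide, and therefore $\beta$ is periodic. As $\alpha$ was arbitrary, Theorem~\ref{thm:GNY} applies.

Now suppose that both maps are special. Lift them to endomorphisms $\omega_1,\omega_2$ of groups $G_1,G_2$, and lift $x,y$ to points $z_1,z_2$, which are not torsion. A component $Z$ of the preimage of $Y$ contains infinitely many points $(\omega_1^mz_1,\omega_2^{m'}z_2)$, and these lie in a finitely generated group. By the Mordell--Lang theorem \cite{Vojta96}, $Z$ is a coset of a connected one-dimensional subgroup $G$.

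The projections $G\to G_i$ are isogenies. Using them, regard $\omega_1,\omega_2$ as elements of the field $\mathrm{End}(G)\otimes\Q$, and $z_1,z_2$ as non-zero elements of the vector space $G(\C)\otimes\Q$ over this field. Then $\omega_1^mz_1-\omega_2^{m'}z_2$ takes the same value for infinitely many $(m,m')$. Applying a linear form which vanishes at neither $z_i$ gives
$$
c_1\omega_1^m-c_2\omega_2^{m'}=c_3,\qquad c_1c_2\neq0 .
$$
The $\omega_i$ are not roots of unity, so the finiteness theorem for unit equations forces $c_3=0$. Let $(a,b)$, with $a,b\geq1$, be the difference of two of our pairs. Then $\omega_1^a=\omega_2^b$, so $(\omega_1^a,\omega_2^b)$ preserves $G$. It also maps a point of $Z$ into $Z$. Hence it preserves $Z$, and $(f^a,g^b)$ preserves $Y$.
\end{proof}

\subsection{Blocks}

Let $\cU$ be an ultrafilter on $\N^n$ such that $\bm u=\bm u(\bm m)$ almost always lies in $(\C^\times)^n$. All ultrafilters on $\N^n$ below are of this kind.

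An index $i$ is \emph{fixed} if $u_i$ is almost always the same, and \emph{moving} otherwise. In the latter case $x_i$ is wandering and $m_i\to\infty$. Two moving indices $i,j$ are equivalent if $(u_i,u_j)$ almost always lies on one algebraic curve. We call the equivalence classes \emph{blocks}. For each block $I$ there is a unique irreducible curve $Y_I\subset(\P^1)^I$ which almost always contains $\bm u_I$. Let $C_I$ be its normalisation, and let $\pi_i:C_I\to\P^1$ be the projections, which are non-constant.

\begin{prop}\label{prop:blocks}
For each block $I$ there are positive integers $\bm a_I=(a_i)_{i\in I}$, a vector $\bm c_I\in\N^I$, a map $\theta_I:C_I\to C_I$ which fixes its exceptional points, and a wandering point $y_I\in C_I$, such that:
\begin{enumerate}
\item[(i)] $\pi_i\circ\theta_I=f_i^{a_i}\circ\pi_i$ for all $i\in I$;
\item[(ii)] almost always $\bm m_I=\bm c_I+r_I\bm a_I$ for some $r_I\in\N$;
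\item[(iii)] whenever $\bm m_I$ has this form, $u_i=\pi_i(\theta_I^{r_I}(y_I))\in\C^\times$ for all $i\in I$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $i_0\in I$. By Lemma~\ref{lem:curve} we can choose $\bm a_I$ so that, for every $j\neq i_0$ in $I$, the projection of $Y_I$ to the coordinates $(i_0,j)$ is preperiodic under $(f_{i_0}^{a_{i_0}},f_j^{a_j})$. These projections determine a curve up to finitely many possibilities, so $Y_I$ is preperiodic under $\Phi=(f_i^{a_i})_{i\in I}$. Let $Y^+$ be the union of the curves $\Phi^r(Y_I)$, $r\geq0$, and let $\Delta$ bound the size of the fibres of its projection to the coordinate $i_0$.

If the point indexed by $\bm m_I$ lies on $Y_I$, then all points indexed by $\bm m_I+\N\bm a_I$ lie on $Y^+$. Distinct indices give distinct points. Hence these $\bm m_I$ fall into at most $a_{i_0}\Delta$ cosets of $\Z\bm a_I$, and $\bm m_I$ almost always lies in one of them.

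Thus the preperiodic curve $Y_I$ contains infinitely many points of one $\Phi$-orbit, so it is periodic. Multiply $\bm a_I$ by twice the period, and let $\theta_I$ be the lift of the new $\Phi$ to $C_I$. Finally, take $\bm c_I$ far out in the coset selected by $\cU$, such that the corresponding point lies on $Y_I$, and lift that point to $y_I$.
\end{proof}

Put $D_I=\deg\theta_I$ and $P_I=\theta_I^{r_I}(y_I)$. For $\bm k\in\Z^n$ put $\phi_I=\prod_{i\in I}\pi_i^{k_i}$, and define
$$
\Lambda=\{\bm k\in\Z^n:\text{for every block $I$, all zeros and poles of $\phi_I$ are exceptional}\}.
$$
This is a saturated subgroup of $\Z^n$.

\begin{definition}
The ultrafilter $\cU$ is \emph{regular} if, almost always, every $\bm k\in\Z^n$ with $\bm u^{\bm k}\in\Gamma$ belongs to $\Lambda$.
\end{definition}

Neither regularity nor $\cD$ changes if $\Gamma$ is replaced by a subgroup of the same rank. We therefore assume from now on that $\Gamma$ is finitely generated.

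Let $\cL\in\cU$ be the set of $\bm m$ such that $\bm m_I\in\bm c_I+\N\bm a_I$ for every block, and $u_i$ takes its almost constant value for every fixed $i$.

\begin{lemma}\label{lem:linear}
The set $\cD'$ of $\bm m\in\cL$ such that $\bm u^{\bm k}\in\Gamma$ for some non-zero $\bm k\in\Lambda$ is a finite union of linear sets.
\end{lemma}

\begin{proof}
Choose a basis of $\Lambda$ in which each vector is supported on one block or on one fixed index. In the second case $\bm u^{\bm k}$ is constant on $\cL$. In the first case \eqref{eq:relation} gives $\bm u^{\bm k}=\gamma\tau^{D_I^{r_I}}$, with constants $\gamma$ and $\tau$.

Membership of $\cD'$ means that these numbers are linearly dependent in $(\C^\times/\Gamma)\otimes\Q$. They lie in a fixed subspace of finite dimension. Taking minors, we obtain a system of polynomial equations in the numbers $D_I^{r_I}$. By Laurent's theorem \cite{Laurent}, a subvariety of a torus meets a finitely generated subgroup in a finite union of cosets. So the solutions $(r_I)$ are the non-negative points of finitely many cosets of lattices, and by Dickson's lemma they form a finite union of linear sets. For a fixed index $i$, the allowed $m_i$ form a single point or an arithmetic progression.
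\end{proof}

\section{Common divisors between blocks}\label{sec:gcd}

In this section the $f_i$, the $x_i$ and $\Gamma$ are defined over a number field $K$. Let $i,j$ be moving indices, and let $\alpha,\beta\in\{0,\infty\}$ be non-exceptional for $f_i$ and $f_j$ respectively. Define
$$
\mu_{ij}(\alpha,\beta)=\lim_{\cU}\sum_{v\notin S}\min\left\{\frac{\lambda_v(u_i,\alpha)}{h(u_i)},\frac{\lambda_v(u_j,\beta)}{h(u_j)}\right\}.
$$
By Theorem~\ref{thm:Sil} this does not depend on $S$. It is also unchanged by finite extensions of $K$, so we may enlarge $K$ and $S$ freely.

\begin{lemma}\label{lem:overlap}
Let $\delta$ be the sum of $\deg\pi_i$ over the moving indices. If $\cU$ is not regular, then there are $i,j$ in different blocks, and $\alpha,\beta$ as above, such that $\mu_{ij}(\alpha,\beta)\geq1/(2\delta^2)$.
\end{lemma}

\begin{proof}
Let $Z_I$ be the set of non-exceptional points of $C_I$ which are zeros or poles of some $\pi_i$. Then $\sum_I\#Z_I\leq2\delta$. Put $H_I=h(u_i)/\deg\pi_i$ for one chosen $i\in I$. Different choices give asymptotically equal values. By \eqref{eq:functorial} and Theorem~\ref{thm:Sil},
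\begin{equation}\label{eq:mass}
\sum_{v\notin S}\lambda_v(P_I,Q)\sim H_I\qquad(Q\in Z_I).
\end{equation}

Take $S$ so large that the elements of $\Gamma$ and the fixed coordinates are $S$-units, and that the points of each $Z_I$ have distinct reductions outside $S$. If $Q$ is exceptional, then $\lambda_v(P_I,Q)=D_I^{r_I}\lambda_v(y_I,Q)$ for $v\notin S$, and we may assume that this is zero.

Almost always there is some $\bm k\notin\Lambda$, depending on $\bm m$, with $\bm u^{\bm k}\in\Gamma$. For this $\bm k$ and every $v\notin S$,
\begin{equation}\label{eq:valuations}
\sum_J\sum_{Q'\in Z_J}\ord_{Q'}(\phi_J)\,\lambda_v(P_J,Q')=0 .
\end{equation}
Choose a block $I$ and a point $Q\in Z_I$ which maximise $|\ord_Q(\phi_I)|H_I$. The maximum is positive, and $(I,Q)$ is almost always the same. When $\lambda_v(P_I,Q)>0$, no other point of $Z_I$ contributes to \eqref{eq:valuations}. Dividing by the maximum, we obtain
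$$
\frac{\lambda_v(P_I,Q)}{H_I}\leq\sum_{J\neq I}\sum_{Q'\in Z_J}\frac{\lambda_v(P_J,Q')}{H_J}.
$$
This remains true if each term on the right is replaced by its minimum with the left-hand side. Summing over $v\notin S$ and using \eqref{eq:mass}, we find $J\neq I$ and $Q'\in Z_J$ such that
$$
\lim_{\cU}\sum_{v\notin S}\min\left\{\frac{\lambda_v(P_I,Q)}{H_I},\frac{\lambda_v(P_J,Q')}{H_J}\right\}\geq\frac1{2\delta}.
$$
Choose $i\in I$ and $j\in J$ such that $\alpha=\pi_i(Q)$ and $\beta=\pi_j(Q')$ lie in $\{0,\infty\}$. The result follows from \eqref{eq:functorial}, since $\deg\pi_i$ and $\deg\pi_j$ are at most $\delta$.
\end{proof}

The use of Vojta's conjecture on blow-ups to bound common divisors is due to Silverman \cite{Sil05}, and Huang \cite{Huang} applied it to orbits by pulling back along an iterate. Our normalisation requires a further step when the two heights are not comparable: we replace the smaller number by a large power of itself.

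\begin{prop}\label{prop:Vojta}
Assume Conjecture~\ref{conj:Vojta}. If $i$ and $j$ lie in different blocks, then $\mu_{ij}(\alpha,\beta)=0$.
\end{prop}

\begin{proof}
Let $\Sigma\subset\P^1(K)^2$ be finite and let $N\geq1$ be an integer. We first claim that, for $(s,t)\in\P^1(K)^2$ outside a finite union of curves,
\begin{equation}\label{eq:blowup}
\sum_{(\alpha',\beta')\in\Sigma}\sum_v\min\{\lambda_v(s,\alpha'),N\lambda_v(t,\beta')\}\leq3h(s)+3h(t)+O(1).
\end{equation}
Let $X,Y$ be local parameters on the two factors at a point of $\Sigma$. Blow up $N$ times above this point, each time on the strict transform of $X=0$. Each step splits off one copy of the new exceptional divisor from an ideal of the form $(X,Y^q)$, leaving one of the form $(X,Y^{q-1})$. So the ideal $(X,Y^N)$ pulls back to the ideal of the relative canonical divisor.

Let $V$ be the surface obtained by doing this at every point of $\Sigma$. The left-hand side of \eqref{eq:blowup} is $h_{K_V}+2h(s)+2h(t)+O(1)$. Outside a proper closed subset, an ample height on $V$ is $O(h(s)+h(t)+1)$. Conjecture~\ref{conj:Vojta} now gives \eqref{eq:blowup}.

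By symmetry, assume that $h(u_j)\leq h(u_i)$ almost always. Fix $l\geq1$ and put $s=f_i^{m_i-l}(x_i)$, so that $h(u_i)\sim d_i^lh(s)$. We shall find a fixed finite set $\Sigma_2$, a fixed integer $N$, and a point $t$ depending on $\bm m$, such that almost always
\begin{equation}\label{eq:t}
h(t)\leq h(s),\qquad\frac{h(u_i)}{h(u_j)}\lambda_v(u_j,\beta)\leq N\sum_{\beta'\in\Sigma_2}\lambda_v(t,\beta')\quad(v\notin S),
\end{equation}
and $(s,t)$ avoids the curves excluded in \eqref{eq:blowup} for $\Sigma=f_i^{-l}(\alpha)\times\Sigma_2$.

Suppose first that $h(u_i)/h(u_j)$ is almost always at most some integer $M$. Choose $l'$ with $d_j^{l'}>d_i^l$, and take
$$
t=f_j^{m_j-l'}(x_j),\qquad\Sigma_2=f_j^{-l'}(\beta),\qquad N=Md_j^{l'}.
$$
Then \eqref{eq:t} holds by \eqref{eq:functorial}. The point $(s,t)$ almost always avoids any given curve, because its image $(u_i,u_j)$ does.

Otherwise $h(u_i)/h(u_j)\to\infty$. Take $\Sigma_2=\{\beta\}$, $N=4d_i^l$ and $t=u_j^q$, where $q$ is an integer with
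$$
\frac{h(s)}{3h(u_j)}\leq q\leq\frac{h(s)}{2h(u_j)}.
$$
Since $\beta\in\{0,\infty\}$, we have $\lambda_v(t,\beta)=q\lambda_v(u_j,\beta)$, and \eqref{eq:t} holds. The number of available values of $t$ tends to infinity. Apart from finitely many $s$, the excluded curves contain boundedly many points with first coordinate $s$. So some choice of $q$ avoids them.

Now \eqref{eq:functorial}, \eqref{eq:t} and \eqref{eq:blowup} give
$$
\sum_{v\notin S}\min\left\{\lambda_v(u_i,\alpha),\frac{h(u_i)}{h(u_j)}\lambda_v(u_j,\beta)\right\}\leq d_i^l\,\varepsilon_l(f_i,\alpha)\bigl(6h(s)+O(1)\bigr).
$$
Hence $\mu_{ij}(\alpha,\beta)\leq6\varepsilon_l(f_i,\alpha)$. Let $l\to\infty$ and apply Theorem~\ref{thm:Sil}.
\end{proof}

\section{Multiplicative dependence in orbits}\label{sec:main}

\subsection{Specialisation}

We return to data over $\C$, and fix $\cU$. Let $R\subset\C$ be a finitely generated ring over which each $f_i$ is defined with unit resultant. We also require that $x_i\in R\cup\{\infty\}$, and that the elements of $\Gamma$ and the fixed coordinates are units of $R$. A superscript $\sigma$ marks objects attached to the data specialised by a homomorphism $\sigma:R\to\ovQ$, with the same ultrafilter $\cU$.

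A specialisation may merge blocks and create new relations. We show that no new relation survives all specialisations.

\begin{prop}\label{prop:spec}
There are finitely many homomorphisms $\sigma:R\to\ovQ$, under each of which every moving index remains moving, such that $\bigcap_\sigma\Lambda^\sigma\subset\Lambda$.
\end{prop}

For these $\sigma$, the entries of $\bm u^\sigma$ are almost always finite and non-zero. When they are, $\bm u^{\bm k}\in\Gamma$ implies $(\bm u^\sigma)^{\bm k}\in\sigma(\Gamma)$. Hence $\cU$ is regular if it is regular for each of the specialised data.

Fixed indices impose no condition on $\Lambda$ or $\Lambda^\sigma$, so in the proof we may assume that every index moves. By Cassels' embedding theorem \cite{Cassels}, we may regard $R$ as a subring of $\Z_p$ for some prime $p>\max d_i$. The next lemma is a uniform version of the $p$-adic parametrisation of orbits, as used for example in \cite{GT}.

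\begin{lemma}\label{lem:padic}
There are integers $m_0,b_0\geq1$ and homomorphisms $\sigma_1,\sigma_2,\ldots:R\to\Z_p\cap\ovQ$, converging pointwise to the inclusion, such that each $\sigma=\sigma_l$ has the following properties.
\begin{enumerate}
\item[(i)] Every $x_i^\sigma$ is wandering.
\item[(ii)] Let $\bm c,\bm b\in\N^n$, where $c_i\geq m_0$ and each $b_i$ is a positive multiple of $b_0$. If a closed subvariety of $(\P^1)^n$ over $\Q_p$ contains $\bm u^\sigma(\bm c+r\bm b)$ for all $r$ in an infinite arithmetic progression, then it does so for all $r\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $f_i$ has good reduction, and its orbit is eventually periodic modulo $p$. Apart from finitely many terms, the orbit therefore splits into finitely many orbits $\cO_g(y)$, where $g$ is an iterate of $f_i$ which preserves the residue disc of $y$. After an inversion if necessary and a translation by an integer, this disc is $p\Z_p$ and $g\in\Z_p[[X]]$. If $p\mid g'(0)$, then $g$ contracts the disc. In that case adjoin its fixed point to $R$, and move this point to $0$.

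Write the fraction field of the enlarged ring as a simple algebraic extension of a purely transcendental field. Approximate the transcendence basis by rational numbers, and use Hensel's lemma for the algebraic generator. This produces homomorphisms $\sigma_l$ to $\Z_p\cap\ovQ$ which converge to the inclusion. We shall discard finitely many of them.

For $e\geq1$ put $\kappa_e(r)=1+e+\cdots+e^{r-1}$. We claim that, if $y$ is far enough along the orbit, then for all large $l$ the point $y^\sigma$ is wandering, and for all $c\geq p$ and all positive multiples $b$ of $p!$ we have
\begin{equation}\label{eq:param}
g^{c+br}(y)^\sigma=\Theta\bigl(r,p^{\kappa_e(r)}\bigr)\qquad(r\in\N).
\end{equation}
Here $e\geq1$, and $\Theta$ belongs to the ring $\Z_p\langle r,Z\rangle$ of power series whose coefficients tend to zero. Both may depend on $\sigma$, $c$ and $b$.

Suppose that $p\nmid g'(0)$. Then $g^\sigma(pX)/p\in\Z_p\langle X\rangle$ reduces modulo $p$ to an invertible affine map, so its $p!$-th iterate is congruent to $X$. By \cite[Theorem~1]{Poonen}, the iterates of such a series are interpolated by an element of $\Z_p\langle X,r\rangle$. This gives \eqref{eq:param} with $\Theta$ independent of $Z$. If $y^\sigma$ were preperiodic, the interpolating function would be constant. But $g^{p!}(y)\neq y$, and this persists under $\sigma_l$ for large $l$.

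Suppose that $p\mid g'(0)$, and write $g=\gamma X^e+\cdots$ with $\gamma\neq0$. The local degree $e$ is a product of integers smaller than $p$, so $p\nmid e$. Replacing $g$ by $g(\gamma X)/\gamma$, we obtain
$$
g=\gamma^eX^eU(X),\qquad U\in1+X\Z_p[[X]].
$$
If $y$ is far enough along the orbit, then $y\in p\Z_p\setminus\{0\}$ in this coordinate. For large $l$ all of this holds for $g^\sigma$ and $y^\sigma$ as well, with the same $e$, and we drop $\sigma$ from the notation. The product
$$
\Psi=X\prod_{j\geq0}U(g^j(X))^{1/e^{j+1}}
$$
converges $(p,X)$-adically to an element of $X+X^2\Z_p[[X]]$, and $\Psi\circ g=\gamma^e\Psi^e$. So the numbers $w_j=\Psi(g^j(y))$ satisfy $w_{j+1}=\gamma^ew_j^e$. They are non-zero and tend to zero, so $y$ is wandering.

The recurrence gives $w_{c+br}=w_c\,\eta^{\kappa(r)}$, where $\eta=w_{c+b}/w_c$ and $\kappa=\kappa_{e^b}$. The Teichm\"uller components of the $w_j$ are periodic for $j\geq p$, with period dividing $p!$. Hence $\eta=p^q\eta_1$, with $q\geq1$ and $\eta_1\in1+p\Z_p$. Also $e^b\equiv1\pmod p$. It follows that
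$$
\kappa(r)=\sum_{j\geq1}\binom rj(e^b-1)^{j-1}\quad\text{and}\quad\eta_1^{\kappa(r)}
$$
belong to $\Z_p\langle r\rangle$. We may take $\Theta=\Psi^{-1}(w_c\eta_1^{\kappa(r)}Z^q)$, which proves the claim and (i).

Choose $m_0$ and $b_0$ so that \eqref{eq:param} applies to every coordinate in (ii). Substituting into an equation of the subvariety gives a function
$$
W(r)=\sum_{\bm j}A_{\bm j}(r)\,p^{\sum_ej_e\kappa_e(r)},\qquad A_{\bm j}\in\Z_p\langle r\rangle,
$$
where $e$ runs over a finite set of distinct positive integers and $j_e\in\N$. Suppose that $W$ vanishes on a progression, but that some $A_{\bm j}$ is non-zero. Order the $\bm j$ lexicographically, with the largest $e$ first, and let $\bm j^0$ be least with $A_{\bm j^0}\neq0$. As $r\to\infty$, the sum $\sum_e(j_e-j_e^0)\kappa_e(r)$ tends to infinity uniformly in $\bm j>\bm j^0$. Hence $A_{\bm j^0}(r)\to0$ along the progression. Every term of the progression is a $p$-adic limit of later terms, so $A_{\bm j^0}$ has infinitely many zeros in $\Z_p$. This is impossible, and (ii) follows.
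\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
Pass to a subsequence of the $\sigma_l$ along which the partition into specialised blocks is constant. A non-zero equation over $R$ stays non-zero under $\sigma_l$ for large $l$, so each specialised block is a union of blocks. An intersection of saturated subgroups of $\Z^n$ equals the intersection of finitely many of them. It therefore suffices to show that every $\bm k\in\bigcap_l\Lambda^{\sigma_l}$ lies in $\Lambda$. Treating one specialised block at a time, we may assume that it is all of $\{1,\ldots,n\}$.

By Proposition~\ref{prop:blocks} for $\sigma_1$, some ray $\bm c+\N\bm b$ belongs to $\cU$, where all the $f_i^{b_i}$ have the same degree $D$. Passing to a smaller ray in $\cU$, we may assume that $c_i\geq m_0$, that $2b_0\mid b_i$, and that the ray is contained in $\cL$. Put $z_r=\bm u(\bm c+r\bm b)^{\bm k}$.

Fix $\sigma=\sigma_l$, and let $Y^\sigma$ be the curve of the specialised block. It has infinitely many points over $\Q_p\cap\ovQ$, so it is defined over that field. The ray which Proposition~\ref{prop:blocks} gives for $\sigma$ has infinite intersection with ours. Hence $Y^\sigma$ contains $\bm u^\sigma(\bm c+r\bm b/2)$ for all $r$ in a progression, and so for all $r$, by Lemma~\ref{lem:padic}. Thus $Y^\sigma$ is invariant under $(f_i^{b_i/2})^\sigma$.

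The square of this map lifts to a map of the normalisation which has degree $D$ and fixes its exceptional points. By \S\ref{sec:exc}, these are the points used to define $\Lambda^\sigma$. Since $\bm k\in\Lambda^\sigma$, \eqref{eq:relation} shows that
\begin{equation}\label{eq:recurrence}
z_{r+2}\,z_r^D=z_{r+1}^{D+1}
\end{equation}
holds after specialisation, provided that the entries involved stay finite and non-zero. For a given $r$ this is so for all large $l$. Letting $l\to\infty$ proves \eqref{eq:recurrence} itself.

On the product $\prod_IC_I$ over the original blocks, let $\theta$ be the product of iterates of the $\theta_I$ which corresponds to the step $\bm b$, and let $\phi=\prod_I\phi_I$. Along our ray, the point $(P_I)_I$ runs through a $\theta$-orbit. Let $V$ be the normalisation of an irreducible component of the Zariski closure of this orbit, chosen so that it almost always contains $(P_I)_I$. By the definition of blocks, $V$ dominates each $C_I$, and each $C_I\times C_J$ with $I\neq J$. By \eqref{eq:recurrence} and density, all the functions $\phi\circ\theta^r$ on $V$ lie in the multiplicative group generated by $\phi$ and $\phi\circ\theta$. So their divisors are supported on a fixed finite set of prime divisors.

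Suppose that some $\phi_I$ has a non-exceptional zero or pole $Q$. Infinitely many points of $C_I$ are sent to $Q$ by the $I$-component of some $\theta^r$. By Lemma~\ref{lem:contract}, we can choose one of them, and a prime divisor $W$ of $V$ above it, such that $W$ is not in our finite set and dominates $C_J$ for every $J\neq I$. For the corresponding $r$, the factor of $\phi\circ\theta^r$ indexed by $I$ has non-zero order along $W$, and every other factor has order zero. This is a contradiction, so $\bm k\in\Lambda$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:class} and~\ref{thm:structure}}

Both theorems follow from the next statement.

\begin{prop}\label{prop:regular}
Under \textup{(A)}, \textup{(B)} or \textup{(C)}, every ultrafilter $\cU$ is regular.
\end{prop}

\begin{proof}
\emph{Case \textup{(A)}.} By Proposition~\ref{prop:spec} we may work over a number field. The result then follows from Lemma~\ref{lem:overlap} and Proposition~\ref{prop:Vojta}.

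\smallskip
\emph{Case \textup{(B)}.} Each $Y_I$ contains infinitely many periodic points, so the covers of Proposition~\ref{prop:blocks} are defined over $\ovQ$. Take a finitely generated extension of $\ovQ$ over which $\Gamma$, the $x_i$ and the $y_I$ are defined. Let $V$ be a normal projective model of it on which the $x_i$ and $y_I$ give morphisms to $\P^1$ and $C_I$. These morphisms are surjective.

Suppose that almost always $\bm u^{\bm k}\in\Gamma$ for some $\bm k\notin\Lambda$. Among the blocks for which $\phi_I$ has a non-exceptional zero or pole $Q$, choose one with $H=D_I^{r_I}$ maximal. By \eqref{eq:preimages}, there are $\gg H$ prime divisors $W$ of $V$ which $y_I$ maps into $\theta_I^{-r_I}(Q)$. Discard the boundedly many which occur in the divisor of a generator of $\Gamma$ or of a fixed coordinate, or which some $y_J$ maps to an exceptional point.

Along each remaining $W$, the non-zero order of $\phi_I(P_I)$ must be cancelled by some $\phi_J(P_J)$ with $J\neq I$. The responsible zero or pole of $\phi_J$ is not exceptional, so $D_J^{r_J}\leq H$. Thus there are $i,j$ in different blocks, and non-exceptional $\alpha,\beta\in\{0,\infty\}$, such that almost always $d_i^{m_i},d_j^{m_j}\ll H$, and the morphism $(x_i,x_j):V\to\P^1\times\P^1$ sends $\gg H$ prime divisors to points of
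$$
\Sigma=f_i^{-m_i}(\alpha)\times f_j^{-m_j}(\beta).
$$
Since $H\to\infty$, Lemma~\ref{lem:contract} shows that the image of this morphism is a curve $Y$. The fibres over $Y$ have boundedly many components, so $\#(Y\cap\Sigma)\gg H$. As $Y$ dominates both factors, it follows that $d_i^{m_i}\asymp d_j^{m_j}\asymp H$. The canonical heights of the points of $\Sigma$ tend to zero.

We claim that the curve $(f_i^{m_i},f_j^{m_j})(Y)$ almost always belongs to a fixed finite set. It contains $(u_i,u_j)$, so this contradicts the fact that $i$ and $j$ lie in different blocks.

If $f_i$ and $f_j$ are not both special, Theorem~\ref{thm:GNY} shows that $Y$ is preperiodic under some $(f_i^a,f_j^b)$ with $d_i^a=d_j^b$. The pair $(m_i,m_j)$ is within a bounded distance of $\N(a,b)$, and the claim follows.

If both are special, lift $Y$ to an irreducible curve $Z\subset G_1\times G_2$ over $\ovQ$. It contains infinitely many points of height tending to zero. By the Bogomolov conjecture for semiabelian varieties \cite{DP}, $Z$ is a translate of a subgroup by a torsion point. The endomorphism $(\omega_1^{m_i},\omega_2^{m_j})$ sends $\gg H$ points of $Z$ into a fixed finite set, so it maps $Z$ onto its image with degree $\gg H$. The image is therefore a translate, by a torsion point of bounded order, of a connected subgroup whose two projections have bounded degree. There are finitely many such translates, and the claim follows.

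\smallskip
\emph{Case \textup{(C)}.} Here we bound the exponents as in \cite{Young}. By Proposition~\ref{prop:spec} we may work over a number field $K$. Suppose that $\cU$ is not regular. By Lemma~\ref{lem:overlap}, the indices $1$ and $2$ lie in different blocks, and each $f_i$ has a non-exceptional point in $\{0,\infty\}$. By Theorem~\ref{thm:Sil}, for any given $S$, almost always neither $u_i$ is an $S$-unit.

Conjugating $f_2$ by $1/X$ if necessary, we may write the relation as $u_1^k=\zeta u_2^\ell$, with $k,\ell\geq1$ coprime and $\zeta\in K$ a root of unity. Then
$$
u_1=\zeta_1z^\ell,\qquad u_2=\zeta_2z^k
$$
for some $z\in K$ and roots of unity $\zeta_1,\zeta_2\in K$. For large $S$ the orbit of $x_1$ is $S$-integral, and hence so are $z$ and $u_2$. By Theorem~\ref{thm:Sil}, $\infty$ is exceptional for $f_2$, so $f_2^2$ is a polynomial. The point $0$ is then exceptional for neither map, so each map has a polynomial iterate with at least three distinct zeros.

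For such a polynomial $g$ and a fixed $c\neq0$, the equation $g(s)=cz^q$ has no solution in $S$-integers, with $z$ neither zero nor an $S$-unit, once $q$ is large. This is the Schinzel--Tijdeman theorem over number fields \cite{BBGMOS}. So $k$ and $\ell$ are bounded, and $(u_1,u_2)$ almost always lies on one curve. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $\cU$ be an ultrafilter containing $\cD$. It is regular, so it contains the set $\cD'\subset\cD$ of Lemma~\ref{lem:linear}, and hence a linear subset of $\cD$. By compactness, finitely many linear subsets cover $\cD$.

Similarly, $\cU$ contains a subset of $\cL$ on which $\bm u^{\bm k}\in\Gamma$ implies $\bm k\in\Lambda$. On this subset the second assertion holds, with the fixed coordinates in $\cF$ and the covers of Proposition~\ref{prop:blocks}. Finitely many such subsets cover $\cD$.
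\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take $\Gamma$ trivial. Suppose that there are infinitely many circuits, and choose an index set which carries infinitely many of them. It has at least two elements, because a finitely generated field contains finitely many roots of unity. Restrict to this subfamily, choose one $\bm m$ for each circuit, and take a non-principal ultrafilter on these $\bm m$.

There is at least one block $I$. All exponents in the relation of a circuit are non-zero, so by Proposition~\ref{prop:regular} the cover attached to $I$ has a non-zero relation. If $I$ is a proper subset of $\{1,\ldots,n\}$, we are done. Otherwise, if $\Lambda$ has rank at least two, it contains a non-zero vector with a zero entry, and again a proper subfamily is linked. In the remaining case $\Lambda$ has a single generator, with associated function $\phi$. Then $\phi(P_I)$ is almost always a root of unity in a fixed finitely generated field. So $\phi$ is a constant root of unity, and a multiple of the generator shows that the family is strictly linked.

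Conversely, suppose that the family is strictly linked. Take a wandering point $y\in C$ and put $x_i=\pi_i(y)$. For all large $r$ the tuple $(\pi_i(\theta^r(y)))_i$ is dependent, so it contains a circuit. Each coordinate takes any given value finitely often, so there are infinitely many circuits.

Finally, suppose that a proper subfamily $(f_i)_{i\in I}$ is linked, with $\phi=\gamma$ or $\phi=\gamma T^e$. Choose $j\notin I$. Put $x_j=2$ if $\gamma$ is a root of unity, and $x_j=\gamma$ otherwise. Let $y$ be any wandering point if $\phi$ is constant, and the point $T=x_j$ if it is not. Put $x_i=\pi_i(y)$ for $i\in I$. A positive power of $\phi(\theta^r(y))$ is a power of $x_j$. So for all large $r$, the numbers $\pi_i(\theta^r(y))$ together with $x_j$ contain a circuit. It is not $(x_j)$ alone, and we conclude as before.
\end{proof}

\section{Sparseness of the remaining relations}\label{sec:sparse}

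\subsection{An unconditional bound for common divisors}

The next lemma replaces Conjecture~\ref{conj:Vojta}. For comparable heights it is a weighted form of a known dimension count; compare \cite{GFP}. For heights of different orders it uses the classical two-variable method of Thue and Siegel.

\begin{lemma}\label{lem:sqrt}
Let $K$ be a number field. Let $(s,t)\in\P^1(K)^2$ vary along an ultrafilter, so that $h(s),h(t)\to\infty$ and $(s,t)$ almost always avoids any given curve. Let $\Sigma\subset\P^1(K)^2$ be finite, and let $p_z,q_z>0$ for $z\in\Sigma$. Then, for $S$ large enough,
$$
\lim\sum_{z=(\alpha,\beta)\in\Sigma}\ \sum_{v\notin S}\min\left\{p_z\frac{\lambda_v(s,\alpha)}{h(s)},\,q_z\frac{\lambda_v(t,\beta)}{h(t)}\right\}\leq4\Bigl(\sum_{z\in\Sigma}p_zq_z\Bigr)^{1/2}.
$$
\end{lemma}

\begin{proof}
By homogeneity and symmetry, assume that $\sum p_zq_z=1/4$ and $h(t)\leq h(s)$. After a change of coordinates on each factor, $\Sigma\subset K^2$. Take $S$ so that the points of $\Sigma$ are $S$-integral and have distinct reductions outside $S$.

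Fix a large integer $L$, and put $L'=\lceil Lh(s)/h(t)\rceil\geq L$. Then $L'=o(h(s))$. We seek a non-zero $A\in K[X,Y]$, of partial degrees at most $L$ and $L'$, whose Taylor coefficient of order $(a,b)$ at each $z\in\Sigma$ vanishes whenever $a<p_zL$ and $b<q_zL'$. The number of conditions is at most
$$
\sum_z(p_zL+1)(q_zL'+1)\leq LL'/2,
$$
and each has height $O(L')$. Siegel's lemma \cite[\S2.9]{BG} gives a solution with $h(A)=O(L')$. We choose one solution for each value of $L'$.

If $L'$ is almost always bounded, then $A$ is almost always the same, and $A(s,t)\neq0$ by hypothesis. Otherwise $L'\to\infty$, and Lemma~\ref{lem:Roth} almost always applies for any fixed $\eta$. Since $L$ is fixed, a small $\eta$ forces $a=0$. In both cases there is $b=o(L')$ such that
$$
\xi=\frac1{b!}\,\partial_Y^bA(s,t)\neq0 .
$$

Let $|A|_v$ be the largest absolute value of a coefficient of $A$. At every place,
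$$
|\xi|_v\leq c_v|A|_v\max\{1,|s|_v\}^L\max\{1,|t|_v\}^{L'},
$$
where $c_v=1$ at finite places and $\sum_v\log c_v=O(L')$. If $v\notin S$, then $(s,t)$ is congruent at $v$ to at most one point $z=(\alpha,\beta)$ of $\Sigma$. In that case, expanding at $z$ gives the better bound
$$
\log|\xi|_v\leq\log|A|_v-\min\{p_zL\lambda_v(s,\alpha),(q_zL'-b)\lambda_v(t,\beta)\}.
$$
By the product formula,
$$
\sum_z\sum_{v\notin S}\min\{p_zL\lambda_v(s,\alpha),(q_zL'-b)\lambda_v(t,\beta)\}\leq Lh(s)+L'h(t)+O(L').
$$
Divide by $Lh(s)$, and use $Lh(s)\leq L'h(t)\leq(L+1)h(s)$. The limit in the lemma is then at most $2+1/L$. Let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

We identify $\N$ with the diagonal of $\N^n$. Every $x_i$ is wandering, so every index moves along any non-principal ultrafilter on $\N$.

\begin{prop}\label{prop:thin}
Every non-principal ultrafilter $\cU$ on $\N$ contains an arithmetic progression $\cA\subset\cL$ such that the set
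$$
E=\{m\in\cA:\bm u(m)^{\bm k}\in\Gamma\text{ for some }\bm k\notin\Lambda\}
$$
is thin.
\end{prop}

\begin{proof}
We may work over a number field. Indeed, take the specialisations of Proposition~\ref{prop:spec}, and intersect their progressions with $\cL$. On this intersection, $E$ is contained in the finite union of the sets $E^\sigma$.

The rays of Proposition~\ref{prop:blocks} are now diagonal, so $\cA=\cL\cap\N$ is a progression. If two indices lie in one block for some non-principal ultrafilter on $\N$, then $(u_i(m),u_j(m))$ lies on a curve for all $m$ in a progression. Applying $(f_i,f_j)$, we see that it lies on finitely many curves for all $m$. So all non-principal ultrafilters on $\cA$ have the same blocks, the same curves $Y_I$ and the same group $\Lambda$. In particular, they share the constant $c=1/(2\delta^2)$ of Lemma~\ref{lem:overlap}.

By Theorem~\ref{thm:Sil}, we can choose $G\geq1$ such that $\varepsilon_G(f_i,\alpha)\leq c/2$ for every $i$ and every non-exceptional $\alpha\in\{0,\infty\}$. Suppose that $E$ is not thin. Then there are arbitrarily large finite sets $\cT$ of integers $l\geq G$, with mutual distances at least $G$, such that $m+\cT\subset E$ for infinitely many $m$. Let $\cV$ be a non-principal ultrafilter on these $m$.

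For $l\in\cT$, the translate $\cV+l$ contains $E$, so it is not regular. Lemma~\ref{lem:overlap} attaches to it one of at most $4n^2$ quadruples $(i,j,\alpha,\beta)$. Passing to a subset, we may assume that the quadruple is the same for all $l\in\cT$, and that $\#\cT>64/c^2$.

Put $s=u_i(m)$ and $t=u_j(m)$. For $\alpha'\in f_i^{-l}(\alpha)$ and $\beta'\in f_j^{-l}(\beta)$, put
$$
p_l(\alpha')=e_{f_i^l}(\alpha')/d_i^l,\qquad q_l(\beta')=e_{f_j^l}(\beta')/d_j^l .
$$
Each of $p_l$ and $q_l$ has total mass one. Enlarge $K$ and $S$ so that \eqref{eq:functorial} applies to these preimages. The conclusion of Lemma~\ref{lem:overlap} for $\cV+l$ becomes
\begin{equation}\label{eq:shift}
c\leq\lim_{\cV}\sum_{v\notin S}\min\Bigl\{\sum_{\alpha'}p_l(\alpha')\frac{\lambda_v(s,\alpha')}{h(s)},\ \sum_{\beta'}q_l(\beta')\frac{\lambda_v(t,\beta')}{h(t)}\Bigr\}.
\end{equation}

Let $A_l$ be the set of $\alpha'\in f_i^{-l}(\alpha)$ for which $f_i^{l-G}(\alpha')$ is not periodic. The set $f_i^{-G}(\alpha)$ contains at most one periodic point, so the complement of $A_l$ has $p_l$-mass at most $\varepsilon_G(f_i,\alpha)\leq c/2$. Since $\sum_v\lambda_v(s,\alpha')=h(s)+O(1)$, restricting $\alpha'$ to $A_l$ lowers the limit in \eqref{eq:shift} by at most $c/2$. The minimum of two sums of non-negative numbers is at most the sum of the pairwise minima. With $\Sigma_l=A_l\times f_j^{-l}(\beta)$, we therefore have
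$$
\frac c2\leq\lim_{\cV}\sum_{(\alpha',\beta')\in\Sigma_l}\sum_{v\notin S}\min\left\{p_l(\alpha')\frac{\lambda_v(s,\alpha')}{h(s)},\,q_l(\beta')\frac{\lambda_v(t,\beta')}{h(t)}\right\}.
$$

The sets $\Sigma_l$ are disjoint. Indeed, if $f_i^l(\alpha')=f_i^{l'}(\alpha')=\alpha$ with $l'\leq l-G$, then $\alpha$ is periodic, and so is $f_i^{l-G}(\alpha')$. We may thus apply Lemma~\ref{lem:sqrt} to their union, on which $\sum p_zq_z\leq\#\cT$. This gives
$$
\frac c2\,\#\cT\leq4\sqrt{\#\cT},
$$
which contradicts $\#\cT>64/c^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By compactness, $\N$ is covered by a finite set and finitely many progressions $\cA$ as in Proposition~\ref{prop:thin}. For each of them,
$$
\cD\cap\cA=(\cD'\cap\cA)\cup E,
$$
where $\cD'$ is the set of Lemma~\ref{lem:linear}. Finite unions of linear sets are closed under intersection, so $\cD'\cap\cA$ is a finite union of points and progressions. If it is non-empty, then $\Lambda\neq0$. There are no fixed indices, so some block has a non-zero relation, and the corresponding subfamily is linked.
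\end{proof}

\end{document}
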